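\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bfa{{\mathbf a}}\def\bfb{{\mathbf b}}\def\bfc{{\mathbf c}}
\def\bfd{{\mathbf d}}\def\bfk{{\mathbf k}}\def\bfw{{\mathbf w}}
\def\bfx{{\mathbf x}}\def\bfz{{\mathbf z}}
\def\calB{{\mathcal B}}\def\calG{{\mathcal G}}
\def\calM{{\mathcal M}}\def\calN{{\mathcal N}}
\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}
\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grB{{\mathfrak B}}\def\grJ{{\mathfrak J}}\def\grM{{\mathfrak M}}
\def\grm{{\mathfrak m}}\def\grP{{\mathfrak P}}\def\grS{{\mathfrak S}}
\def\grU{{\mathfrak U}}\def\grV{{\mathfrak V}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bftet{{\boldsymbol\theta}}
\def\bet{\beta}\def\gam{\gamma}\def\tet{\theta}\def\lam{\lambda}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
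\def\d{{\,{\rm d}}}

\begin{document}
\title[Diagonal cubic forms with repeated columns]{The Hasse principle for
systems of diagonal cubic forms with repeated columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the non-singular Hasse principle for $r$ diagonal cubic equations in
more than $6r$ variables, when the distinct directions of the columns of the
coefficient matrix are in general position. A direction may be repeated any
number of times. If any $d$ independent equations of the system involve more
than $6d$ variables, we also obtain weak approximation and a lower bound of the
expected order for the number of solutions. When several directions occur at
least four times, fewer variables suffice, in the best case $4r+3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(c_{ij})$ be an $r\times s$ integral matrix of rank $r$ with no zero
column, and let $N(P)$ count the integral solutions $\bfx\in[-P,P]^s$ of the
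system
\begin{equation}\label{1.1}
\sum_{j=1}^sc_{ij}x_j^3=0\quad(1\le i\le r).
\end{equation}
The treatment of such systems by the circle method goes back to Davenport and
Lewis \cite{DL1966,DL1969}. It reached the square-root barrier in work of
Br\"udern and Wooley \cite{BW2016a}, who proved the Hasse principle for $s>6r$
when the matrix is {\it highly non-singular}, meaning that any $r$ of its columns
are linearly independent. For $r\ge2$ this hypothesis forbids proportional
columns. They point out in \cite[\S4]{BW2016a} that proportional pairs do no
harm, and they announce that triples, together with several quadruples, could be
admitted by a more laborious argument. We remove the restriction on repetitions
altogether.

The {\it direction} of a column is the line that it spans, and the
{\it multiplicity} of a direction is the number of columns lying on it. Let
$m_1\ge\ldots\ge m_t$ be the multiplicities. We call $(c_{ij})$
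{\it essentially non-singular} when any $r$ of the $t$ directions are linearly
independent. This is automatic for $r\le2$. Write $q_d$ for the least number of
variables occurring in $d$ independent linear combinations of the equations
(\ref{1.1}). For an essentially non-singular matrix one has
\begin{equation}\label{1.2}
q_d=m_{r-d+1}+\ldots+m_t\quad(1\le d\le r).
\end{equation}

\begin{theorem}\label{theorem1.1}
Let $s>6r$ and let $(c_{ij})$ be essentially non-singular. Suppose that
(\ref{1.1}) has a non-singular $p$-adic solution for every prime $p$. Then it has
infinitely many primitive integral solutions. If in addition
\begin{equation}\label{1.3}
q_d>6d\quad(1\le d\le r),
\end{equation}
as is the case whenever $m_1\le6$, then $N(P)\gg P^{s-3r}$, and weak
approximation holds on the smooth locus of the projective variety (\ref{1.1}).
\end{theorem}

For a highly non-singular matrix every non-zero solution is non-singular, so
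Theorem \ref{theorem1.1} contains \cite[Theorem 1.1]{BW2016a}. An example in \S4
shows that, in our generality, non-zero local solutions would not be enough. The
condition (\ref{1.3}) says only that each subsystem lies above its own
square-root barrier. Even this can be weakened when several multiplicities are
large.

\begin{theorem}\label{theorem1.2}
Let $(c_{ij})$ be essentially non-singular, and let $h$ be the number of indices
$i\le r$ with $m_i\ge4$. Suppose that $q_d>6d$ for each $d\in\{r-h,r-h+1\}$ with
$1\le d\le r$, and that (\ref{1.1}) has a non-singular $p$-adic solution for
every prime $p$. Then $N(P)\gg P^{s-3r}$, and weak approximation holds on the
smooth locus.
\end{theorem}

For example, if $h\ge1$ and $m_1=\ldots=m_h=4$, then $6r-2h+3$ variables suffice.
This is below the square-root barrier as soon as $h\ge2$, and equals $4r+3$ when
$h=r$.

Earlier results that allow arbitrary multiplicities with so few variables concern
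one or two equations. Solubility for $r=1$ is a theorem of Baker \cite{Bak1989}.
For $r=2$, Br\"udern and Wooley proved the Hasse principle in thirteen variables
in \cite{BW2007a} and the lower bound under (\ref{1.3}) in \cite{BW2007b}. The
lower bound in Theorem \ref{theorem1.2} for $r=h=2$ is contained in their paper
\cite{BW2014}. For general $r$, the work of Br\"udern and Cook \cite{BC1992}
requires $s>7r$. Closest to our mean value estimates is \cite{BW2016b}, which
treats correlations of sums of three cubes, and so systems in which every
multiplicity is $3$. One expects (\ref{1.3}) to suffice with no hypothesis of
general position at all. We do not prove this for any $r\ge3$, nor do we reduce
the number of variables for highly non-singular matrices.

The best known bound for the sixth moment of a smooth cubic Weyl sum exceeds the
conjectured one by almost $P^{1/4}$, and Weyl's inequality can pay for this loss
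just once. High multiplicities cause two difficulties. First, a direction of
multiplicity $5$ or $6$ calls for mean values in which one linear form carries a
fifth power. We prove such an estimate in every dimension, extending the twelfth
moment estimate of \cite{BW2007a} for two equations. To do so we recast the
complification process of \cite{BW2016a,BW2016b} as a bound for the norm of a
matrix, which can then be applied to arbitrary sequences. Secondly, each
direction of high multiplicity threatens a separate loss. Here we use the
inequality
\begin{equation}\label{1.4}
R_1\ldots R_h\ge\rho_1\ldots\rho_h-B^{h-1}\sum_{i=1}^h|R_i-\rho_i|,
\end{equation}
valid for real numbers with $R_i\ge0$ and $|\rho_i|\le B$. To verify it, replace
$R_i$ by $\min\{R_i,B\}$, which increases neither the left hand side nor
$|R_i-\rho_i|$, and then change one factor at a time. In our application $R_i$
counts representations by four cubes and $\rho_i$ is its major arc part. By
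(\ref{1.4}) the losses are added rather than multiplied. The idea of gaining a
lower bound by truncating representation functions is taken from \cite{BW2014}.

In \S2 we count solutions of some auxiliary systems, and in \S3 we deduce the
mean value estimates. The circle method is applied in \S4. Apart from textbook
material, the only analytic result that we quote is Wooley's sixth moment
estimate, stated as Lemma \ref{lemma3.3}.

Throughout, $P$ is large, and statements involving $\eps$ are asserted for every
$\eps>0$. Implicit constants may depend on $\eps$ and on all data fixed
independently of $P$. We write $\dbT=\dbR/\dbZ$ and $e(z)=e^{2\pi iz}$, and
$\oint$ denotes integration over a full torus $\dbT^n$.

\section{Auxiliary equations}
A finite family in a rational vector space of dimension $n$ is in
{\it general position} when every subfamily of at most $n$ members is linearly
independent. For $n=0$ this is no condition. The property survives the deletion
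or rescaling of members. If $n\ge1$ and we pass to the quotient by one member,
the images of the others are again in general position. We use the same language
for linear forms.

Put $f(\bet)=\sum_{|x|\le P}e(\bet x^3)$, and let $\varrho_1$ and $\varrho_2$ be
the sequences of Fourier coefficients of $|f|^2$ and $|f|^4$. The divisor bound
gives
\begin{equation}\label{2.1}
\varrho_1(0)\ll P,\qquad\varrho_1(v)\ll P^\eps\quad(v\ne0),\qquad
\varrho_2(0)=\sum_v\varrho_1(v)^2\ll P^{2+\eps}.
\end{equation}
Weyl differencing bounds $|f(\bet)|^4$ by $4P+1$ times a sum of terms
$e(3\bet y(x-x')(x+x'+y))$ with $x,x',y\ll P$. Hence there is a finitely
supported sequence $\Delta(u)\ge0$ with
\begin{equation}\label{2.2}
|f(\bet)|^4\le\sum_u\Delta(u)e(u\bet),\qquad\Delta(0)\ll P^3,\qquad
\Delta(u)\ll P^{1+\eps}\quad(u\ne0).
\end{equation}

We call a finitely supported sequence $\tet$ on $\dbZ$ {\it positive} when its
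terms are non-negative and $\Theta(\bet)=\sum_k\tet(k)e(k\bet)$ is real and
non-negative for all $\bet$. We then put
$$\|\tet\|_*=\max\Bigl\{P\tet(0),\sum_k\tet(k)\Bigr\}.$$
Given such a sequence, and vectors $\bfb,\bfc_1,\ldots,\bfc_p,\bfd_1,\ldots,
\bfd_q$ in general position in a space of dimension $n$, define
$$I_n(p,q)=\sum\tet(k)\prod_{i=1}^p\varrho_2(u_i)\prod_{j=1}^q\varrho_1(v_j),$$
where the sum is over integers with $k\bfb+\sum u_i\bfc_i+\sum v_j\bfd_j=0$. In
coordinates for which all the vectors are integral, one has
\begin{equation}\label{2.3}
I_n(p,q)=\oint\Theta(\bfb\cdot\bfalp)\prod_{i=1}^p|f(\bfc_i\cdot\bfalp)|^4
\prod_{j=1}^q|f(\bfd_j\cdot\bfalp)|^2\d\bfalp.
\end{equation}
The notation suppresses the vectors. Those that occur in the next proof arise
from the original family by deletions and quotients, so they range over a finite
set.

\begin{lemma}\label{lemma2.1}
When $0\le q\le n$, one has
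\begin{align}
I_n(n,q)&\ll P^{2n+q+\eps}\|\tet\|_*,\label{2.4}\\
I_n(n-1,q)&\ll P^{2n+q-3+\eps}\|\tet\|_*\quad(n\ge1).\label{2.5}
\end{align}
The implicit constants do not depend on the positive sequence $\tet$.
\end{lemma}

\begin{proof}
Let $n\ge1$. Separate the terms with $v_q=0$ in the definition of $I_n(p,q)$. In
the remaining terms apply (\ref{2.1}), and read the equation modulo $\bfd_q$.
Since the other variables determine $v_q$, this gives
\begin{equation}\label{2.6}
I_n(p,q)\ll PI_n(p,q-1)+P^\eps I_{n-1}(p,q-1)\quad(q\ge1).
\end{equation}
All factors in (\ref{2.3}) are non-negative, so we may also apply (\ref{2.2}) to
the factor $|f(\bfc_p\cdot\bfalp)|^4$. The same argument then gives
\begin{equation}\label{2.7}
I_n(p,q)\ll P^3I_n(p-1,q)+P^{1+\eps}I_{n-1}(p-1,q)\quad(p\ge1).
\end{equation}

We now argue by induction on $n$. As $I_0(0,0)=\sum\tet(k)$, the bound
(\ref{2.4}) holds for $n=0$. Suppose that it holds in dimension $n-1$. The
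vectors $\bfb,\bfc_1,\ldots,\bfc_{n-1}$ are independent, and so
$$I_n(n-1,0)=\tet(0)\varrho_2(0)^{n-1}\ll P^{2n-3+\eps}\|\tet\|_*.$$
For $1\le q\le n$, the inductive hypothesis and (\ref{2.6}) yield
$$I_n(n-1,q)\ll PI_n(n-1,q-1)+P^{2n+q-3+\eps}\|\tet\|_*,$$
and (\ref{2.5}) follows by induction on $q$. By (\ref{2.7}), we therefore have
$$I_n(n,q)\ll P^{2n+q+\eps}\|\tet\|_*+P^{1+\eps}I_{n-1}(n-1,q).$$
If $q<n$, the last term is $O(P^{2n+q-1+\eps}\|\tet\|_*)$. If $q=n$, we estimate
one factor $|f|^2$ in (\ref{2.3}) trivially, and find that this term is
$$\ll P^{3+\eps}I_{n-1}(n-1,n-1)\ll P^{3n+2\eps}\|\tet\|_*.$$
This proves (\ref{2.4}) in dimension $n$.
\end{proof}

\section{Complification}
Let $n\ge1$, and let $\bfa,\bfb,\bfc_1,\ldots,\bfc_{n-1},\bfd_1,\ldots,
\bfd_{n-1}$ be in general position in a space of dimension $n$. For
$l,k\in\dbZ$, put
\begin{equation}\label{3.1}
K(l,k)=\sum\prod_i\varrho_2(u_i)\prod_j\varrho_1(v_j),
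\end{equation}
where the sum is over the integers $u_i,v_j$ satisfying
\begin{equation}\label{3.2}
l\bfa+k\bfb+\sum_iu_i\bfc_i+\sum_jv_j\bfd_j=0.
\end{equation}
Powers of the matrix $K^{\rm T}K$ will play the part of the long linked systems
of \cite{BW2016a,BW2016b}.

\begin{lemma}\label{lemma3.1}
The norm of $K$ as an operator on $\ell^2(\dbZ)$ is $O(P^{3n-3+\eps})$.
\end{lemma}

\begin{proof}
For $n=1$ each row and each column of $K$ has at most one non-zero entry, and
this equals $1$. We may therefore suppose that $n\ge2$. Then $\bfa$ and $\bfb$
are independent, so there is a natural number $X\ll P^3$ such that $K(l,k)=0$
unless $|l|,|k|\le X$.

Let $\tet$ be positive. The sequence $K\tet$ is finitely supported and
non-negative. Its $l$-th term is the integral of $e(l\bfa\cdot\bfalp)$ against
the non-negative integrand in (\ref{2.3}). It is thus positive definite, and
hence positive in our sense. Moreover $(K\tet)(0)=I_n(n-1,n-1)$, while on reading
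(\ref{3.2}) modulo $\bfa$ one sees that $\sum_l(K\tet)(l)\le I_{n-1}(n-1,n-1)$.
By Lemma \ref{lemma2.1}, there is a constant $C$, independent of $\tet$ and $P$,
with
$$\|K\tet\|_*\le CP^{3n-3+\eps}\|\tet\|_*.$$
By symmetry the same conclusions hold for $K^{\rm T}$.

The Fej\'er sequence $\tet(k)=\max\{0,2-|k|/X\}$ is positive, and is at least $1$
for $|k|\le X$. The norm of a non-negative matrix is at most the sum of its
entries. For every $N\ge1$, therefore,
$$\|K\|^{2N}=\|(K^{\rm T}K)^N\|\le\|(K^{\rm T}K)^N\tet\|_*
\le(CP^{3n-3+\eps})^{2N}\|\tet\|_*.$$
Take $2N$-th roots and let $N\to\infty$.
\end{proof}

Fix $\nu>0$. By a {\it cubic sum} we mean a function
$$F(\bet)=\sum_{\nu P<|x|\le P}w(x)e(\lam\bet x^3),$$
where $\lam$ is a fixed non-zero integer and the complex numbers $w(x)$ are
$O(1)$. All our estimates are uniform in such coefficients. The second part of
the next theorem is the estimate needed for multiplicities $5$ and $6$. For $n=2$
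it is a form of the twelfth moment estimate of \cite{BW2007a}, from which we
borrow the idea of sorting Fourier coefficients by size.

\begin{theorem}\label{theorem3.2}
Let $n\ge2$, let $\gam_1,\gam_2,\ldots$ be integral linear forms in $n$ variables
in general position, and let $F_1,F_2,\ldots$ be cubic sums. Then, for all
$\phi,\psi\in L^2(\dbT)$, both of the integrals
\begin{gather}
\oint|\phi(\gam_1)\psi(\gam_2)|\prod_{j=3}^{n+1}|F_j(\gam_j)|^4
\prod_{j=n+2}^{2n}|F_j(\gam_j)|^2\d\bfalp,\label{3.3}\\
\oint|\phi(\gam_1)F_1(\gam_1)^2\psi(\gam_2)F_2(\gam_2)^2|
\prod_{j=3}^n|F_j(\gam_j)|^4\prod_{j=n+1}^{2n-1}|F_j(\gam_j)|^2\d\bfalp
\label{3.4}
\end{gather}
are $O(P^{3n-3+\eps}\|\phi\|_2\|\psi\|_2)$.
\end{theorem}

\begin{proof}
Normalise so that $\|\phi\|_2=\|\psi\|_2=1$. Let $\bfa$ and $\bfb$ be the
coefficient vectors of $\gam_1$ and $\gam_2$, and take for the $\bfc_i$ and
$\bfd_j$ those of the other forms, multiplied by the corresponding integers
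$\lam$. By orthogonality, (\ref{3.3}) is $O(\sum K(l,k)|A(l)B(k)|)$, where $A$
and $B$ are the Fourier coefficients of $|\phi|$ and $|\psi|$. The first estimate
is therefore a consequence of Lemma \ref{lemma3.1}.

In the same way, (\ref{3.4}) is $O(\sum L(l,k)|A(l)B(k)|)$. Here $A$ and $B$ now
denote the Fourier coefficients of $|\phi F_1^2|$ and $|\psi F_2^2|$, and $L$ is
defined by (\ref{3.1}) and (\ref{3.2}) with $n-2$ vectors $\bfc_i$ and $n-1$
vectors $\bfd_j$. By Schwarz's inequality and (\ref{2.1}), one has
$A(0),B(0)\ll P^{1+\eps}$.

For a finitely supported sequence $\zeta$, Schwarz's inequality and orthogonality
give
$$\Bigl|\sum_lA(l)\overline{\zeta(l)}\Bigr|^2\ll
\int_0^1|f(\lam\bet)|^4\Bigl|\sum_l|\zeta(l)|e(l\bet)\Bigr|^2\d\bet,$$
where $\lam$ is the integer attached to $F_1$. By (\ref{2.2}), there is thus a
constant $C$ with
$$\Bigl|\sum_lA(l)\overline{\zeta(l)}\Bigr|\le
CP^{3/2}\|\zeta\|_2+CP^{1/2+\eps}\|\zeta\|_1,$$
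and likewise for $B$. Put $T=2CP^{1/2+\eps}$, and let $A'$ be the restriction of
$A$ to the finite set where $|A(l)|>T$. Then $\|A'\|_1\le\|A'\|_2^2/T$, so the
choice $\zeta=A'$ shows that $\|A'\|_2\le2CP^{3/2}$. Defining $B'$ similarly, we
have
\begin{equation}\label{3.5}
|A|\le|A'|+T,\qquad|B|\le|B'|+T,\qquad\|A'\|_2+\|B'\|_2\ll P^{3/2}.
\end{equation}

Write $L=L_0+L_1$, where $L_0$ collects the terms in which every $v_j$ is zero.
The $n$ vectors $\bfa,\bfb,\bfc_1,\ldots,\bfc_{n-2}$ are independent. Hence $L_0$
is supported at $(0,0)$, and
$$L_0(0,0)|A(0)B(0)|=\varrho_1(0)^{n-1}\varrho_2(0)^{n-2}|A(0)B(0)|
\ll P^{3n-3+\eps}.$$

We need three estimates for $L_1$. In each of its terms some $v_j$ is non-zero.
On using (\ref{2.1}) and reading (\ref{3.2}) modulo $\bfd_j$, we bound $L_1$
entrywise by $O(P^\eps)$ times a sum of $n-1$ matrices of the type (\ref{3.1}) in
dimension $n-1$. Lemma \ref{lemma3.1} gives
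\begin{equation}\label{3.6}
\|L_1\|\ll P^{3n-6+\eps}.
\end{equation}
Next, reading (\ref{3.2}) modulo $\bfa$, we obtain
$\sum_lL_1(l,k)\le\sum_v\varrho_1(v)K'(v,k)$. Here $K'$ is of the type
(\ref{3.1}) in dimension $n-1$, with $\bfd_{n-1}$ in the role of $\bfa$. By Lemma
\ref{lemma3.1} and (\ref{2.1}),
\begin{equation}\label{3.7}
\Bigl(\sum_k\Bigl(\sum_lL_1(l,k)\Bigr)^2\Bigr)^{1/2}\ll P^{3n-5+\eps},
\end{equation}
and the same holds with $l$ and $k$ interchanged. Finally, read (\ref{3.2})
modulo both $\bfa$ and $\bfb$. We apply (\ref{2.4}) with $\bfd_{n-1}$ in the role
of $\bfb$ and with $\tet=\varrho_1$, a positive sequence satisfying
$\|\varrho_1\|_*\ll P^2$. This gives
\begin{equation}\label{3.8}
\sum_{l,k}L_1(l,k)\le I_{n-2}(n-2,n-2)\ll P^{3n-4+\eps}.
\end{equation}
It follows from (\ref{3.5})--(\ref{3.8}) that
$$\sum_{l,k}L_1(l,k)|A(l)B(k)|\ll
P^\eps\bigl(P^{3n-6}P^3+P^{3n-5}P^{3/2}T+P^{3n-4}T^2\bigr),$$
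and this is $O(P^{3n-3+3\eps})$.
\end{proof}

Put $\tau=1/1704$ and $\xi=\frac14-\tau$. Let $\eta$ be the reciprocal of a
sufficiently large integer. We call a cubic sum {\it smooth} when its
coefficients are supported on integers with no prime factor exceeding $P^\eta$.

\begin{lemma}\label{lemma3.3}
If $F$ and $F'$ are cubic sums and $F'$ is smooth, then
$$\int_0^1|F(\bet)^2F'(\bet)^4|\d\bet\ll P^{3+\xi}.$$
\end{lemma}

\begin{proof}
For fixed non-zero integers $\lam$ and $\lam'$, the equation
$$\lam(x_1^3-x_2^3)=\lam'(y_1^3+y_2^3-y_3^3-y_4^3)$$
has $O(P^{13/4-\tau})$ solutions with $\nu P<x_i\le P$ and with the $y_i$ being
$P^\eta$-smooth integers in $[-P,P]$. This is Wooley's estimate \cite{Woo2000},
in the form recorded in \cite[equation (2.1)]{BW2014}. The lemma follows by
orthogonality, after splitting $F$ according to the sign of its variable.
\end{proof}

A {\it packet} is a collection of at most three cubic sums. A non-empty packet is
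{\it good} when at least two thirds of its members are smooth. If $G$ is the
geometric mean of the moduli of the members of a good packet, then Lemma
\ref{lemma3.3} and H\"older's inequality show that
\begin{equation}\label{3.9}
\int_0^1G(\bet)^6\d\bet\ll P^{3+\xi}.
\end{equation}

\begin{theorem}\label{theorem3.4}
Let $n\ge2$, and let $\gam_0,\gam_1,\ldots,\gam_t$ be integral linear forms in
$n$ variables in general position. To each index $i$ attach a packet of size
$k_i$ and geometric mean $G_i$, with $G_i=1$ if $k_i=0$. Let $g$ be the total
size of the good packets with $i\ge1$.
\begin{itemize}
\item[(a)] If $k_1+\ldots+k_t=6n$ and $g\ge6$, then
$$\oint\prod_{i=1}^tG_i(\gam_i)^{k_i}\d\bfalp\ll P^{3n+\xi+\eps}.$$
The form $\gam_0$ plays no part here.
\item[(b)] Suppose that $k_0+\ldots+k_t=6n-3$, and either that $k_0\le1$ and
$g\ge6$, or that $k_0=2$ and $g\ge5$. Then, for $\phi\in L^2(\dbT)$,
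$$\oint|\phi(\gam_0)|\prod_{i=0}^tG_i(\gam_i)^{k_i}\d\bfalp\ll
P^{3n-3+(3+\xi)/2+\eps}\|\phi\|_2.$$
\end{itemize}
\end{theorem}

\begin{proof}
Call a non-negative vector $\bfw$ {\it admissible} if the bound in question holds
with the exponents $k_i$ replaced by $w_i$. By H\"older's inequality, a convex
combination of admissible vectors is admissible. An index $i\ge1$ will be called
good when its packet is good.

Since $G_i^2$ and $G_i^4$ are at most the sums of the corresponding powers of the
moduli of the members of the packet, Theorem \ref{theorem3.2} holds with the
$G_i$ in place of cubic sums. We take $\psi=G_i^3$ for a good index $i$, and in
case (a) we choose $\phi$ in the same way. By (\ref{3.9}), and because $(3,3)$ is
the mean of $(4,2)$ and $(2,4)$, the following vectors are admissible. Entries
not mentioned are zero.
\begin{itemize}
\item[(A)] In case (a), those with $2n$ entries $3$, at least two of them at good
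indices.
\item[(B)] In case (b), those with $w_0=0$ and $2n-1$ entries $3$, at least one
of them at a good index.
\item[(C)] In case (b), those with $w_0=2$, an entry $5$ at a good index, one
further entry $2$, and $2n-4$ entries $3$.
\end{itemize}
Here (A) and (B) come from (\ref{3.3}), and (C) comes from (\ref{3.4}).

Now let $\bfw$ be any integral vector with entries in $[0,3]$ that satisfies the
conditions imposed on $\bfk$, with $g$ the sum of its entries at good indices. In
case (a), and in case (b) with $w_0=0$, form a list in which each index $i\ge1$
occurs $w_i$ times in succession, good indices first. Divide the list into three
parts according to position modulo $3$. No part contains an index twice, and each
begins with two good indices. So $\bfw$ is the mean of three vectors of type (A)
or (B).

Suppose next that $w_0=2$, so that the other entries have sum $6n-5$. Choose a
set $\calG$ of good indices on which $\bfw$ has sum $5$, $6$ or $7$, and let
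$\calG'$ consist of the other positive indices. Recall that at a vertex of a
polytope $\{\bfx:0\le x_i\le c,\ \sum x_i=c'\}$, all coordinates but at most one
are $0$ or $c$. If the sum on $\calG$ is $5$, then the restriction of $\bfw$ to
$\calG$ is a convex combination of vectors with a single entry $5$. The
restriction to $\calG'$ is then a convex combination of vectors with $2n-4$
entries $3$ and one entry $2$. If the sum is $7$, the corresponding vectors have
entries $5$ and $2$ on $\calG$, and $2n-4$ entries $3$ on $\calG'$. In both cases
$\bfw$ is a convex combination of vectors of type (C). Note that on $\calG$ we
needed only the bound $w_i\le5$. If the sum is $6$, then the sum on $\calG'$ is
not divisible by $3$, so some entry there is $1$ or $2$. Transfer one unit
between this entry and a non-zero entry on $\calG$, in either direction. This
exhibits $\bfw$ as the mean of two vectors already treated.

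Finally, let $w_0=1$. The other entries have sum $6n-4$, so that
$w_i\in\{1,2\}$ for some $i\ge1$. Transferring one unit between $w_0$ and $w_i$
exhibits $\bfw$ as the mean of a vector with $w_0=0$ and $g\ge6$, and a vector
with $w_0=2$ and $g\ge5$.
\end{proof}

\section{The Hardy-Littlewood method}
We assume the hypotheses of Theorem \ref{theorem1.2}. Fix a natural number $M$
and a vector $\bfz\in\dbZ^s$ such that, for every prime $p$, the system
(\ref{1.1}) has a non-singular solution in $\bfz+M\dbZ_p^s$. Fix also an open set
$\calB\subseteq(-1,1)^s$ containing a real solution. We shall prove that
\begin{equation}\label{4.1}
\text{card}\{\bfx\in P\calB\cap(\bfz+M\dbZ^s):\text{$\bfx$ satisfies
(\ref{1.1})}\}\gg P^{s-3r}.
\end{equation}
This gives the lower bound for $N(P)$, and by homogeneity and the Chinese
remainder theorem it also gives weak approximation.

Let $\bfc_1,\ldots,\bfc_t$ be primitive integral vectors spanning the directions
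of multiplicities $m_1,\ldots,m_t$. Write the $j$-th column as
$\lam_j\bfc_{i(j)}$, and put $\gam_i=\bfc_i\cdot\bfalp$. The first $h$ directions
are called {\it heavy}. The other directions, and the variables belonging to
them, are called {\it light}. Put $n=r-h$ and
$$u=\begin{cases}2,&\text{when $h=0$,}\\
\min\{m_h-4,2\},&\text{when $0<h<r$,}\\
\min\{m_h-4,3\},&\text{when $h=r$.}\end{cases}$$
By (\ref{1.2}) and our hypotheses on $q_n$ and $q_{n+1}$, there are at least
$6n+3-u$ light variables. If $n\ge1$, every light direction has multiplicity at
most $3$.

We now select the {\it active} variables, and label each of them
{\it ordinary} or {\it smooth}. The inactive variables are all ordinary. In each
heavy direction we select four {\it core} variables, two ordinary and two smooth,
and $u$ further smooth variables. We also select any $6n+3-u$ light variables.
Grouped by direction, these form packets of size at most $3$. They are labelled
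as follows, those not mentioned being ordinary.
\begin{itemize}
\item If $n=0$, all of them are smooth.
\item If $n=1$ and $u=2$, there are seven. Unless the packets have sizes $3,3,1$,
some of the packets have total size $5$, and we make these smooth. In the
exceptional case we make smooth one packet of size $3$ and two members of the
other.
\item In all other cases we make whole packets smooth, in decreasing order of
size, until there are at least six smooth variables. There are then six or seven.
\end{itemize}

For each direction $i$ that has active variables, define a number $y_i$ as
follows. If $i\le h$, put $y_i=1+u/8$. If $i>h$, let $y_i$ be the sum of $1/4$
for each ordinary active variable and $1/8$ for each smooth one. Then
$0<y_i\le m_i/4$, and $y_i<1$ for $i>h$. The sum of $y_i$ over the light
directions is $(3-u)/8$ when $n=0$. It is at least $9/8$ when $n=1$, and at least
$(6n+1)/4-7/8$ when $n\ge2$. It therefore exceeds $n$, except when $n=0$ and
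$u=3$. Consequently there are real numbers $a_i$ with
\begin{equation}\label{4.2}
0<a_i\le1,\qquad a_i<y_i,\qquad\sum_ia_i=r.
\end{equation}
Indeed, we take $a_i=1$ in the exceptional case, and otherwise take $a_i$
proportional to $\min\{1,y_i\}$. Observe also that at least $r$ directions
contain an ordinary active variable. Every heavy direction does so, and there is
at least one ordinary active light variable when $n=1$, and at least $6n-6\ge3n$
when $n\ge2$.

The vector $(a_i)$ is a convex combination of indicator vectors of sets of $r$
indices. Any $r$ of the forms $\gam_i$ define a surjective endomorphism of
$\dbT^r$, which preserves Haar measure. For non-negative functions $\Phi_i$ on
$\dbT$, H\"older's inequality therefore gives
\begin{equation}\label{4.3}
\oint\prod_i\Phi_i(\gam_i)^{a_i}\d\bfalp\le
\prod_i\Bigl(\int_0^1\Phi_i(\bet)\d\bet\Bigr)^{a_i}.
\end{equation}
These endomorphisms have finite kernels, so the analogue of (\ref{4.3}) for
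counting measure on $\dbQ/\dbZ$ holds up to a constant factor.

Next we introduce the generating functions. Our hypotheses imply that either
$t>r$, or $t=r$ and $m_r\ge7$. Thus each column lies in the span of the others,
and $\calB$ contains a real solution with no zero coordinate. Choose infinitely
differentiable functions $\omega_j\ge0$, compactly supported in $\nu<|x|<1$ for a
suitable $\nu>0$, such that $\prod\omega_j(x_j)$ is supported in $\calB$ and is
positive at this solution.

Let $\calM$ be the set of products of $1/\eta$ primes from the interval
$(P^{\eta-\eta^2},P^{\eta-\eta^2/2}]$, and let $\varpi(x)$ count the divisors of
$x$ in $\calM$. One has $\calM\subset(P^{1-\eta},P^{1-\eta/2}]$. Hence, for
$0<|x|\le P$, the weight $\varpi(x)$ is bounded, and vanishes unless $x$ is
$P^\eta$-smooth. By Mertens' theorem, the sum $\mu=\sum_{m\in\calM}1/m$ satisfies
$1\ll\mu\ll1$. The free cofactor $x/m$ will give power savings on the major arcs;
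compare the quasi-smooth numbers of \cite{BW2001}. For an ordinary variable put
$$F_j(\bet)=\sum_{x\equiv z_j\ (\text{mod }M)}\omega_j(x/P)e(\lam_j\bet x^3),$$
and for a smooth variable insert the additional weight $\varpi(x)$. For
measurable $\grB\subseteq\dbT^r$, write
$$\calN(\grB)=\int_\grB\prod_{j=1}^sF_j(\gam_{i(j)})\d\bfalp.$$
The weights are bounded and non-negative, so (\ref{4.1}) will follow from the
bound $\calN(\dbT^r)\gg P^{s-3r}$.

Put $\sigma=\tau/2$. Let $H(\bet)$ be the least value of $q+P^3|q\bet-a|$ over
integers $q\ge1$ and $a$. Define
$\grM=\{\bet\in\dbT:H(\bet)\le P^{1-\sigma}\}$ and $\grm=\dbT\setminus\grM$, and
write
$$S_j(a/q)=\frac1q\sum_{y=1}^qe\bigl(\lam_ja(z_j+My)^3/q\bigr),\qquad
v_j(\tet)=\frac1M\int_\dbR\omega_j(x/P)e(\lam_j\tet x^3)\d x.$$
Integration by parts gives $v_j(\tet)\ll P(1+P^3|\tet|)^{-2}$. Let $\kappa$ be
the multiplicative function with $\kappa(p^l)=3p^{-l/2}$ for $l=1,2$, and
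$\kappa(p^l)=3p^{-l/3}$ for $l\ge3$. Then
\begin{equation}\label{4.4}
S_j(a/q)\ll q^\eps\kappa(q)\ll q^{2\eps-1/3}\quad\text{when $(a,q)=1$}.
\end{equation}
This follows from \cite[Lemmata 4.3 and 4.4]{Vau1997} for the part of $q$ coprime
to $3\lam_jM$, and from \cite[Theorem 7.1]{Vau1997} for the remaining part. Both
of the sums
\begin{equation}\label{4.5}
\sum_{q\le X}q\kappa(q)^4\qquad\text{and}\qquad
\sum_{q\le X}\kappa(q)^2\sum_{d|q}d\kappa(d)^2
\end{equation}
are $O(X^\eps)$, because their Euler factors are $1+O(1/p)$. The last estimate of
the following lemma is a variant of \cite[Lemma 2.2]{BW2014}.

\begin{lemma}\label{lemma4.1}
Let $x_j$ be an ordinary variable. Then $F_j(\bet)\ll P^{3/4+\sigma}$ on $\grm$,
and $F_j(\bet)\ll P^{1+\eps}H(\bet)^{-1/3}$ on $\grM$. For any cubic sum $F$, one
has
$$\int_\grM|F_j(\bet)F(\bet)|^2\d\bet\ll P^{1+\eps}.$$
\end{lemma}

\begin{proof}
Choose coprime $a$ and $q$ with $q\le P^{2+2\sigma}$ and
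$|q\lam_jM^3\bet-a|\le P^{-2-2\sigma}$. If $\bet\in\grm$, then $q>P^{1-2\sigma}$.
The first claim follows from Weyl's inequality \cite[Lemma 2.4]{Vau1997} and
partial summation.

If $\bet\in\grM$, write $\bet=a/q+\tet$ with $(a,q)=1$ and
$H(\bet)=q(1+P^3|\tet|)$. Split $F_j$ into residue classes modulo $qM$, and apply
Poisson summation. On rescaling by $P$, the integral at a frequency $k\ne0$ has
phase $\lam_j\tet P^3x^3-kPx/(qM)$. Here $P/q\ge P^\sigma$ and
$P^3|\tet|\le P^{-\sigma}P/q$, so repeated integration by parts shows that these
frequencies contribute $O(1)$. Thus
\begin{equation}\label{4.6}
F_j(\bet)=S_j(a/q)v_j(\tet)+O(1),
\end{equation}
and (\ref{4.4}) gives the second claim.

For $q\le P$, orthogonality bounds $\sum_{a=1}^q|F(a/q+\tet)|^2$ by $O(P^2/q)$
times the number of pairs of residues with $\lam x^3\equiv\lam y^3\pmod q$. Hence
$$\sum_{a=1}^q|F(a/q+\tet)|^2\ll
P^2\sum_{a=1}^q\Bigl|\frac1q\sum_{x=1}^qe(\lam ax^3/q)\Bigr|^2
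\ll P^{2+\eps}\sum_{d|q}d\kappa(d)^2.$$
Since $\int_\dbR|v_j|^2\ll P^{-1}$ and $\int_0^1|F|^2\ll P$, the last claim
follows from (\ref{4.4}), (\ref{4.5}) and (\ref{4.6}).
\end{proof}

For $i\le h$, let $C_i(\bet)$ be the product of the sums $F_j(\bet)$ over the
four core variables in direction $i$. By Lemmata \ref{lemma3.3} and
\ref{lemma4.1}, and Schwarz's inequality,
\begin{equation}\label{4.7}
\int_\grM|C_i(\bet)|\d\bet\ll P^{1+\eps},\qquad
\int_\grm|C_i(\bet)|^2\d\bet\ll P^{3/2+2\sigma}P^{3+\xi}.
\end{equation}

We shall work with three sets of arcs in $\dbT^r$. Put $Q=P^{\eta/(20r)}$. Let
$\grP$ be the disjoint union of the boxes $\bfa/q+[-QP^{-3},QP^{-3}]^r$, where
$\bfa/q$ runs over the points of $(\dbQ/\dbZ)^r$ of order $q\le Q$. Let $\grV$ be
the set on which $\gam_i\in\grM$ for every direction containing an ordinary
active variable. Let $\grU$ be the set on which $\gam_i\in\grM$ for every
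$i\le h$. Then $\grP\subseteq\grV\subseteq\grU$.

\begin{lemma}\label{lemma4.2}
One has $\calN(\grP)\gg P^{s-3r}$.
\end{lemma}

\begin{proof}
Let $q\le Q$ and $\tet\ll QP^{-3}$. Each $m\in\calM$ is coprime to $qM$. Over the
multiples of $m$ in a given class modulo $qM$, the sum of
$\omega_j(x/P)e(\lam_j\tet x^3)$ is therefore $v_j(\tet)/(mq)+O(Q)$, by partial
summation. Put $\mu_j=\mu$ for smooth variables and $\mu_j=1$ for ordinary ones.
Summing over $m$ and the classes in the first case, and using (\ref{4.6}) in the
second, we obtain
$$F_j(a/q+\tet)=\mu_jS_j(a/q)v_j(\tet)+O(P^{1-\eta/2}Q^2).$$
The measure of $\grP$ is $O(Q^{2r+1}P^{-3r})$, and $Q^{2r+3}\le P^{\eta/4}$. Thus
$$\calN(\grP)=\mu_1\ldots\mu_s\grS(Q)\grJ(Q)+O(P^{s-3r-\eta/4}),$$
where $\grS(Q)$ and $\grJ(Q)$ are the truncations, to $q\le Q$ and to
$|\tet_i|\le QP^{-3}$, of
$$\grS=\sum_{\bfa/q\in(\dbQ/\dbZ)^r}\prod_{j=1}^sS_j(\gam_{i(j)}(\bfa/q)),\qquad
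\grJ=\int_{\dbR^r}\prod_{j=1}^sv_j(\gam_{i(j)}(\bftet))\d\bftet.$$

The integral $\grJ$ converges absolutely, and rescaling shows that
$\grJ(Q)=(c+o(1))P^{s-3r}$ for a constant $c$. Take the cubes $x_j^3$ as new
variables in the integrals $v_j$. By Fourier inversion, $c$ is a positive
multiple of the integral, over the kernel of $(c_{ij})$, of a continuous
non-negative function. This function is positive at the point corresponding to
our real solution, and so $c>0$.

By (\ref{4.4}) and (\ref{4.5}), the function $|S_j|^b$ is summable over
$\dbQ/\dbZ$ whenever $b>4$. Also $|S_j|\le1$, and $m_i/a_i>4$ by (\ref{4.2}).
Apply the discrete form of (\ref{4.3}) with
$\Phi_i=\prod_{i(j)=i}|S_j|^{1/a_i}$. It shows that $\grS$ converges absolutely.
By the Chinese remainder theorem, $\grS$ is then an absolutely convergent product
$\prod_p\chi_p$. Here $\chi_p$ is the limit, as $l\to\infty$, of $p^{lr}$ times
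the proportion of $\bfx\in\bfz+M\dbZ_p^s$ that satisfy (\ref{1.1}) modulo $p^l$.
Our non-singular local solutions and Hensel's lemma give $\chi_p>0$. Hence
$\grS(Q)\to\grS>0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma4.3}
For some $\delta>0$ one has $\calN(\grV\setminus\grP)\ll P^{s-3r-\delta}$.
\end{lemma}

\begin{proof}
Let $\Psi_i$ be the product of the functions $|F_j|/P$ over the active variables
in direction $i$, multiplied by the indicator function of $\grM$ if one of these
variables is ordinary. Then $\Psi_i\ll1$. Consider the property
$\int_0^1\Psi^{1/y}\ll P^{\eps-3}$. It holds with $y=1/8$ for $|F_j|/P$, by Hua's
lemma \cite[Lemma 2.5]{Vau1997} and orthogonality. For an ordinary variable, it
holds with $y=1/4$ for the restriction of $|F_j|/P$ to $\grM$, by Lemma
\ref{lemma4.1}. It holds with $y=1$ for the restriction of $|C_i|/P^4$ to $\grM$,
by (\ref{4.7}). By H\"older's inequality the values of $y$ add when functions are
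multiplied. Hence $\int_0^1\Psi_i^{1/y_i}\ll P^{\eps-3}$, and (\ref{4.3}) gives
\begin{equation}\label{4.8}
\oint\prod_i\Psi_i(\gam_i)^{a_i/y_i}\d\bfalp\ll P^{\eps-3r}.
\end{equation}

Choose $r$ directions that contain ordinary active variables. If
$H(\gam_i)\le Q^{1/(r+1)}$ for all of them, then on solving for $\bfalp$ we find
that $\bfalp\in\grP$. At each point of $\grV\setminus\grP$, therefore, Lemma
\ref{lemma4.1} gives $\Psi_i(\gam_i)\ll P^\eps Q^{-1/(3r+3)}$ for some $i$. Since
$a_i<y_i$ for every $i$, there is a $\delta>0$ such that
$\prod_i\Psi_i(\gam_i)^{1-a_i/y_i}\ll P^{-2\delta}$ on $\grV\setminus\grP$. The
lemma follows from (\ref{4.8}), on estimating the inactive sums trivially.
\end{proof}

\begin{lemma}\label{lemma4.4}
One has $\calN(\grU\setminus\grV)\ll P^{s-3r-\sigma+\eps}$.
\end{lemma}

\begin{proof}
If $n=0$ then $\grU=\grV$, so let $n\ge1$. At each point of $\grU\setminus\grV$
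one has $\gam_{i(j)}\in\grm$ for some ordinary active light variable $x_j$. Fix
such a $j$, and choose $6n$ other active light variables. When $n\ge2$ we include
all the smooth ones, and when $n=1$ at least five smooth ones. Let $\Pi(\bfalp)$
be the product of the moduli of the corresponding sums.

Let $A$ be an integral $r\times n$ matrix whose columns form a basis of the
rational space $\gam_1=\ldots=\gam_h=0$. The forms $\gam_i(A\bfbet)$ with $i>h$
are in general position. A translate of a cubic sum is again a cubic sum, with
the same support. Hence Theorem \ref{theorem3.4}(a) for $n\ge2$, and Lemma
\ref{lemma3.3} with H\"older's inequality for $n=1$, show that
$$\oint\Pi(\bfalp+A\bfbet)\d\bfbet\ll P^{3n+\xi+\eps},$$
uniformly in $\bfalp$. Translation by $A\bfbet$ fixes $\gam_1,\ldots,\gam_h$.
Averaging over such translations and using (\ref{4.7}), we obtain
$$\int_\grU\Pi(\bfalp)\prod_{i=1}^h|C_i(\gam_i)|\d\bfalp\ll P^{3n+\xi+h+\eps}.$$
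On the set in question $F_j\ll P^{3/4+\sigma}$, and we estimate the remaining
$s-4h-6n-1$ sums trivially. The resulting exponent of $P$ is
$s-3r-\frac14+\xi+\sigma+\eps$, which equals $s-3r-\sigma+\eps$.
\end{proof}

It remains to pass from $\grU$ to the whole torus. We prove a lower bound only.

\begin{lemma}\label{lemma4.5}
One has $\calN(\dbT^r)\ge\calN(\grU)-O(P^{s-3r-\sigma+\eps})$.
\end{lemma}

\begin{proof}
We may suppose that $h\ge1$. For $i\le h$, put
$$R_i(k)=\int_0^1C_i(\bet)e(-k\bet)\d\bet,\qquad
\rho_i(k)=\int_\grM C_i(\bet)e(-k\bet)\d\bet,$$
and write $E_i=|R_i-\rho_i|$. Then $R_i\ge0$, and $\rho_i$ is real because
$\grM=-\grM$. By (\ref{4.7}) and Parseval's identity,
\begin{equation}\label{4.9}
\rho_i(k)\ll P^{1+\eps},\qquad\|E_i\|_2\ll P^{3/4+\sigma+(3+\xi)/2}.
\end{equation}
For $\bfk\in\dbZ^h$, let $W(\bfk)$ be the weighted number of choices of the
$s-4h$ variables outside the cores for which
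\begin{equation}\label{4.10}
k_1\bfc_1+\ldots+k_h\bfc_h+\sum_j\lam_jx_j^3\bfc_{i(j)}=0,
\end{equation}
the last sum being over these variables. Then $W\ge0$, and $W$ is supported in a
box $|k_i|\le X$ with $X\ll P^3$. By orthogonality,
$$\calN(\dbT^r)=\sum_\bfk W(\bfk)\prod_{i=1}^hR_i(k_i),\qquad
\calN(\grU)=\sum_\bfk W(\bfk)\prod_{i=1}^h\rho_i(k_i).$$
It follows from (\ref{1.4}) that
\begin{equation}\label{4.11}
\calN(\dbT^r)\ge\calN(\grU)-
O\Bigl(P^{h-1+\eps}\sum_{i=1}^h\sum_\bfk W(\bfk)E_i(k_i)\Bigr).
\end{equation}

We estimate the term $i=1$, the others being treated in the same way. Put
$\phi(\bet)=\sum_{|k|\le X}E_1(k)e(k\bet)$. Let $A$ be an integral
$r\times(n+1)$ matrix whose columns form a basis of the rational space
$\gam_2=\ldots=\gam_h=0$, and put $\gam_i'(\bfbet)=\gam_i(A\bfbet)$. The forms
$\gam_1',\gam_{h+1}',\ldots,\gam_t'$ are in general position. In (\ref{4.10}),
the integers $k_2,\ldots,k_h$ are determined by the other variables. Reading this
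equation modulo $\bfc_2,\ldots,\bfc_h$, we deduce that
$$\sum_\bfk W(\bfk)E_1(k_1)\le\oint\phi(\gam_1')\prod_jF_j(\gam_{i(j)}')\d\bfbet,$$
where the product is over the variables outside the cores.

In this product we retain the $u$ further active variables of the first direction
and the $6n+3-u$ active light variables. The other $s-4h-6n-3$ sums are estimated
trivially. When $n\ge1$, our choice of smooth variables ensures that Theorem
\ref{theorem3.4}(b) applies in dimension $n+1$, with $\gam_1'$ as the
distinguished form and a packet of size $u$ attached to it. When $n=0$, we have
retained three smooth sums, and we use Schwarz's inequality and Lemma
\ref{lemma3.3} instead. In either case,
$$\sum_\bfk W(\bfk)E_1(k_1)\ll P^{s-4h-6n-3}P^{3n+(3+\xi)/2+\eps}\|\phi\|_2.$$
By (\ref{4.9}), and since $n+h=r$, the error term in (\ref{4.11}) is therefore
$$\ll P^{s-3r-1/4+\xi+\sigma+\eps}=P^{s-3r-\sigma+\eps}.\qedhere$$
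\end{proof}

Lemmata \ref{lemma4.2}--\ref{lemma4.5} together give
$\calN(\dbT^r)\ge\calN(\grP)-o(P^{s-3r})\gg P^{s-3r}$. This proves (\ref{4.1}),
and with it Theorem \ref{theorem1.2}.

The second assertion of Theorem \ref{theorem1.1} is a special case of Theorem
\ref{theorem1.2}. If $s>6r$ and $m_1\le6$, then $q_d\ge s-6(r-d)>6d$, and the
bound $N(P)\gg P^{s-3r}$ supplies infinitely many primitive solutions. If
$m_1\ge7$, set all variables outside the first direction equal to zero. What
remains is one diagonal cubic equation in at least seven variables. It has a
non-zero, and hence non-singular, solution in every $\dbQ_p$, by a theorem of
Lewis \cite{Lew1957}. The case $r=1$ of Theorem \ref{theorem1.2} now completes
the proof of Theorem \ref{theorem1.1}.

We end with two remarks on the hypotheses. For $r=2$, non-zero local solutions
suffice for a non-zero rational solution \cite{BW2007a}, but this fails for
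$r=3$. Davenport and Lewis \cite{DL1966} exhibit a pair of diagonal cubic
equations in $15$ variables with no non-zero $7$-adic solution. Write its columns
as multiples of pairwise independent primitive vectors $(b_i,b_i')$. Replace
these by vectors $(b_i,b_i',b_i'')$, any three of which are independent, and
adjoin the columns $(0,0,5)$, $(0,0,9)$, $(0,0,10)$ and $(0,0,12)$. The result is
an essentially non-singular $3\times19$ matrix. In any rational solution the
first $15$ variables vanish. By Cassels and Guy \cite{CG1966}, the form
$5x^3+9y^3+10z^3+12w^3$ has a non-trivial zero in every $\mathbb Q_p$, but none
in $\dbQ$. So the system has non-zero $p$-adic solutions for all $p$, and no
non-zero rational solution.

Secondly, we expect the second assertion of Theorem \ref{theorem1.1} to hold for
every matrix satisfying (\ref{1.3}). Our argument does not reach this. The
recursion in Lemma \ref{lemma2.1} relies on the fact that no direction falls into
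the span of those factored out until they fill the whole space. Moreover,
(\ref{1.4}) separates the losses caused by single heavy directions, but not those
caused by directions that merge only in a quotient.

\begin{thebibliography}{99}

\bibitem{Bak1989}
R. C. Baker, \emph{Diagonal cubic equations III}, Proc. London Math. Soc. (3)
\textbf{58} (1989), 495--518.

\bibitem{BC1992}
J. Br\"udern and R. J. Cook, \emph{On simultaneous diagonal equations and
inequalities}, Acta Arith. \textbf{62} (1992), 125--149.

\bibitem{BW2001}
J. Br\"udern and T. D. Wooley, \emph{On Waring's problem: three cubes and a sixth
power}, Nagoya Math. J. \textbf{163} (2001), 13--53.

\bibitem{BW2007a}
J. Br\"udern and T. D. Wooley, \emph{The Hasse principle for pairs of diagonal
cubic forms}, Ann. of Math. (2) \textbf{166} (2007), 865--895.

\bibitem{BW2007b}
J. Br\"udern and T. D. Wooley, \emph{The density of integral solutions for pairs
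of diagonal cubic equations}, Analytic number theory, Clay Math. Proc.
\textbf{7}, Amer. Math. Soc., 2007, pp. 57--76.

\bibitem{BW2014}
J. Br\"udern and T. D. Wooley, \emph{Subconvexity for additive equations: pairs
of undenary cubic forms}, J. Reine Angew. Math. \textbf{696} (2014), 31--67;
arXiv:1208.2176.

\bibitem{BW2016a}
J. Br\"udern and T. D. Wooley, \emph{The Hasse principle for systems of diagonal
cubic forms}, Math. Ann. \textbf{364} (2016), 1255--1274; arXiv:1304.5165.

\bibitem{BW2016b}
J. Br\"udern and T. D. Wooley, \emph{Correlation estimates for sums of three
cubes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 789--816;
arXiv:1404.3846.

\bibitem{CG1966}
J. W. S. Cassels and M. J. T. Guy, \emph{On the Hasse principle for cubic
surfaces}, Mathematika \textbf{13} (1966), 111--120.

\bibitem{DL1966}
H. Davenport and D. J. Lewis, \emph{Cubic equations of additive type}, Philos.
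Trans. Roy. Soc. London Ser. A \textbf{261} (1966), 97--136.

\bibitem{DL1969}
H. Davenport and D. J. Lewis, \emph{Simultaneous equations of additive type},
Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 557--595.

\bibitem{Lew1957}
D. J. Lewis, \emph{Cubic congruences}, Michigan Math. J. \textbf{4} (1957),
85--95.

\bibitem{Vau1997}
R. C. Vaughan, \emph{The Hardy-Littlewood method}, 2nd edition, Cambridge
University Press, Cambridge, 1997.

\bibitem{Woo2000}
T. D. Wooley, \emph{Sums of three cubes}, Mathematika \textbf{47} (2000), 53--61.

\end{thebibliography}
\end{document}
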